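# Statistical Inference in Tensor Completion without a Sampling Model: Stability Suffices for Optimal Uncertainty Quantification

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study inference on linear forms of a Tucker low-rank tensor observed with noise on a fixed pattern of entries. The pattern follows no sampling model and may depend on the tensor. We assume that it determines the tensor stably in mean square when there is no noise, and that every slice is observed often enough. The required number of observations per slice is optimal up to logarithmic factors. We prove that these conditions suffice for entrywise recovery at the optimal rate, up to logarithms, and for confidence intervals whose length attains the Cramér–Rao bound of the pattern. No initial estimate is assumed, and the noise may be heteroskedastic and sub-exponential. Maximum likelihood cannot achieve this: on some stable patterns, every critical point of the likelihood misses the entrywise rate by a polynomial factor. Our estimator removes the bias to all orders by attaching random phases to the observations. It runs in polynomial time from a crude entrywise initializer, which we construct from stability alone when computation is unrestricted.

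## 1 Introduction

### 1.1 Background on inference under general missingness

Tensor completion reconstructs a low-rank array $T$ from a few noisy entries. When the reconstruction supports a decision, one also needs a confidence interval for a linear form $\langle T,I\rangle$, such as an entry, a contrast or a group total. Ma and Xia (2024) constructed intervals with the Cramér–Rao variance for uniformly sampled entries. They list non-uniform missingness as the first open direction.

Observation patterns are seldom uniform:

1. In a recommender system, users choose what to rate. The pattern depends on the tensor, and activity varies greatly between users.
2. In panels with staggered treatment, whole blocks of untreated outcomes are missing with certainty.
3. In matched data on workers, firms and years, the pattern is a sparse hypergraph with no credible sampling model.

Mean-square recovery is understood for several such patterns. Entrywise arguments, however, have relied on independent sampling, fully observed blocks, or additive or rank-one structure. This leads to our question:

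*If a pattern determines a tensor stably in mean square, does it also support optimal entrywise inference?*

### 1.2 Our contributions

First, we answer this question affirmatively for every fixed order and multilinear rank (Theorem 5). Let $\Delta$ be the smallest number of observations in a slice, and let $\lambda$ and $\sigma$ be the signal and noise levels per entry. The result needs $\Delta\gtrsim 1+\sigma^2/\lambda^2$, up to logarithmic factors and a power of the stability constant. It allows unequal slice counts and does not use propensities. A local minimax bound shows that the variance is optimal (Theorem 1).

Second, we show that the conclusion fails for least squares, which is the maximum likelihood estimator under Gaussian noise (Theorem 2). A stable pattern can amplify a small systematic error in the observations by a power of the dimension. The second-order bias of least squares is such an error.

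Finally, we separate the statistical and computational parts of the problem. From any independent estimate with small entrywise error relative to the signal, efficient inference takes polynomial time (Theorem 3). Without computational constraints, stability yields such an estimate (Theorem 4). The theory covers unknown propensities, block missingness and deterministic expanders (Proposition 1).

### 1.3 Related literature

Under uniform sampling, inference was developed by Chen et al. (2019) and Xia and Yuan (2021) for matrices, and by Cai et al. (2020) and Ma and Xia (2024) for tensors. Xu et al. (2025) treat tensor regression and PCA. Extensions to other missingness and response models include Choi et al. (2023) and Huang and Gu (2026). For non-uniformly sampled comparisons, Li et al. (2026) identify entrywise amplification by the inverse information operator as the obstacle to efficient one-step estimation, and they avoid it by whitening the score. Agarwal et al. (2026) and Bordino et al. (2026) use fully observed blocks or staggered designs.

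For deterministic patterns, Bhojanapalli and Jain (2014), Foucart et al. (2019) and Harris and Zhu (2021) prove exact or mean-square recovery. The closest work is Chen et al. (2024), who obtain entry-specific rates on arbitrary graphs for additive and rank-one matrices. See Jochmans and Weidner (2019) for the additive case. We know of no published entrywise guarantee for general rank that follows from mean-square stability alone.

Several ingredients have precedents. Cancelling moments with complex random variables goes back to Stefanski (1989) and Novick and Stefanski (2002), who add imaginary Gaussian noise of known variance. Our phases play the role of the U-statistics in higher-order bias correction (Robins et al., 2008; see also Bonhomme et al., 2024). The initializer is a minimum-distance estimator in the spirit of Yatracos (1985). Our coordinates resemble the cross representation of Zhang (2019). Lemma 2 is a level-set argument of the kind used by Friedman et al. (1989).

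## 2 Noisy Tensor Completion on a Fixed Pattern

### 2.1 Preliminaries and notations

Let $T\in\mathbb R^{d_1\times\cdots\times d_m}$, $m\ge2$, have multilinear rank $\mathbf r=(r_1,\dots,r_m)$. Write $\mathcal M_j$ for the mode-$j$ unfolding, $r^*=\prod_j r_j$, $d^*=\prod_j d_j$ and $\bar d=\max_j d_j$.

The pattern is a fixed list of positions $\omega_e=(i_1(e),\dots,i_m(e))$, $e\in[n]$, with repetitions allowed. For a tensor $X$, put $X_e=X(\omega_e)$. We observe
$$Y_e=T_e+\xi_e .$$
The $\xi_e$ are independent and centered, with $\mathbb E\exp(|\xi_e|/\sigma)\le2$ and $\sigma_e^2:=\operatorname{Var}\xi_e\ge\sigma^2/\kappa^2$. Their laws are unknown. A random pattern that is independent of the noise is handled by conditioning.

Let $n_j(i)$ count the observations in slice $i$ of mode $j$, and define
$$\Delta=\min_{j,i}n_j(i),\qquad \pi_j(i)=\frac{n_j(i)}n,\qquad \|X\|_\pi^2=\sum_{i_1,\dots,i_m}X(i_1,\dots,i_m)^2\prod_j\pi_j(i_j).$$
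We assume $\Delta\ge1$. Orthonormality and singular values refer to the inner products weighted by the $\pi_j$. The norm $\|\cdot\|_\infty$ is entrywise and $|\cdot|_2$ is Euclidean.

Constants $c,C$ depend only on $m,\mathbf r,\kappa$ and the number $\mu$ below. These stay fixed as $n\to\infty$.

### 2.2 Coordinates and tangent space

For $\theta=(G,U_1,\dots,U_m)$, let $f(\theta)=G\times_1U_1\cdots\times_mU_m$. We allow $\theta$ to be complex. For a scalar coordinate $v$ of $\theta$, set $n(v)=n_j(i)$ if $v$ lies in row $i$ of $U_j$, and $n(v)=n$ if $v$ lies in the core. For $E\subseteq[n]$ with nominal sampling rate $q$, define the bilinear pairings
$$\langle h,h'\rangle=\frac1\Delta\sum_v n(v)h_vh'_v,\qquad \langle x,x'\rangle_E=\frac1{q\Delta}\sum_{e\in E}x_ex'_e .$$
The norms are $\|h\|^2=\langle h,\bar h\rangle$ and $\|x\|_E^2=\langle x,\bar x\rangle_E$. Note that $\|h\|_\infty\le\|h\|$. We take $q=1$ except on the small folds of Algorithm 2.

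Given a real tensor $T_0$ of rank $\mathbf r$, let $B_j$ be an orthonormal basis of the column space of $\mathcal M_j(T_0)$, and let $B_j^\dagger=B_j^\top\operatorname{diag}(\pi_j)$. The *chart of $T_0$* is the affine space
$$\Theta=\{\theta: B_j^\dagger U_j=\mathrm{Id}\text{ for all }j\},$$
with direction space $\mathcal H$. Let $J(\theta):\mathcal H\to\mathbb C^E$ be the derivative of $(f_e)_{e\in E}$ at $\theta$. A star on an operator denotes its transpose for the pairings above.

Let $\mathbb T$ be the tangent space at $T$ of the manifold of rank-$\mathbf r$ tensors. The Cramér–Rao standard error of the pattern is given by
$$s_*^2(I)=\sup_{0\ne H\in\mathbb T}\frac{\langle H,I\rangle^2}{\sum_{e=1}^nH_e^2/\sigma_e^2},$$
where the inner product of tensors is the usual Euclidean one.

### 2.3 Assumptions

**Assumption 1 (Incoherence).** For each $j$, the $r_j$-th singular value of $\mathcal M_j(T)$ is at least $\lambda$. Moreover $\|T\|_\infty\le\mu\lambda$.

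Let $\mathbb M$ be the set of real tensors with multilinear rank at most $\mathbf r$ and entries bounded by $2\mu\lambda$.

**Assumption 2 (Stability).** For some $\gamma\in(0,1]$ and all $T'\in\mathbb M$,
$$\frac1n\sum_{e=1}^n(T'-T)_e^2\ge\gamma^2\|T'-T\|_\pi^2 .$$

This is a deterministic statement about the noiseless problem at the single tensor $T$. Under i.i.d. Gaussian noise, it says that each alternative $T'$ has at least $\gamma^2$ times the Kullback–Leibler divergence it would have under a product design with the same marginals. Letting $T'\to T$ gives *tangent stability*: the same inequality for all $H\in\mathbb T$ in place of $T'-T$.

Put $L=\log n$ and $\ell=L/\gamma$. Our sample size and signal-to-noise condition is
$$\Delta\ge\ell^{24}\,(1+\sigma/\lambda)^2. \tag{1}$$
We have not optimized the exponent. Under uniform sampling, $\Delta\asymp n/\bar d$ and $\lambda\asymp\lambda_{\min}/\sqrt{d^*}$, where $\lambda_{\min}$ is the smallest nonzero unweighted singular value. Up to logarithms, (1) then becomes the statistically optimal condition of Ma and Xia (2024):
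$$n\gg\bar d,\qquad \lambda_{\min}/\sigma\gg\sqrt{d^*\bar d/n}.$$
The order $\sigma^2/\lambda^2$ is necessary on every pattern. Perturbing the factor row of a least-observed slice can change an entry by $c\lambda$ at a Gaussian divergence of $O(\Delta\lambda^2/\sigma^2)$.

The last assumption concerns the target. Let $\bar U_j$ be orthonormal bases of the column spaces of $T$. For $S\subseteq[m]$, put $I_S=I\times_{j\notin S}\bar U_j^\top$, and define
$$\|I\|_S^2=\sum_{i_S}\frac{|I_S(i_S)|_2^2}{\prod_{j\in S}n_j(i_j)},\qquad s_2(I)=\lambda\sum_{|S|\ge2}\Big(\frac{\ell^3\sigma}{\lambda}\Big)^{|S|}\|I\|_S .$$
Here $I_S(i_S)$ is the subarray obtained by fixing the indices $i_S=(i_j)_{j\in S}$.

**Assumption 3 (Alignment).** $s_2(I)=o(s_*(I))$.

This says that the first-order error dominates. Under (1) one always has $s_2(I)\le C\ell^6\sigma^2\|I\|_{\ell_1}/(\lambda\Delta)$. Under uniform sampling, the alignment and signal conditions of Ma and Xia therefore imply Assumption 3, up to logarithms.

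Assumption 3 follows from (1) for any entry whose $m$ fibers have weighted norm at least $c\lambda$. It also follows for block sums of any size, when the entries of $T$ are at least $c\lambda$ and all slice counts are of order $\Delta$. In both cases, bound $s_*$ from below by perturbing the relevant rows of one factor.

## 3 Cramér–Rao Lower Bound and the Failure of Least Squares

**Theorem 1 (Local minimax bound).** Suppose Assumptions 1 and 3, tangent stability and (1) hold, and $\xi_e\sim\mathcal N(0,\sigma_e^2)$. Let $\mathcal U$ be the set of rank-$\mathbf r$ tensors $T'$ with $\|T'-T\|_\infty\le\ell^3\sigma/\sqrt\Delta$. Then
$$\inf_{\hat g}\sup_{T'\in\mathcal U}\mathbb E_{T'}\big(\hat g-\langle T',I\rangle\big)^2\ge(1-o(1))\,s_*^2(I).$$

One might expect maximum likelihood to attain this bound. It need not even attain the rate.

**Theorem 2 (Least squares is not rate-optimal).** There is a sequence of patterns with $m=3$, $T\equiv1$, standard Gaussian noise and $\Delta\asymp n^{1/13}$, which satisfies Assumptions 1 and 2 with constant $\lambda,\mu,\gamma$ and has the following property. With probability tending to one, every critical point $T'$ of $\sum_e(Y_e-T'_e)^2$ on the rank-one manifold has
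$$\|T'-T\|_\infty\ge\Delta^{-0.48}.$$

On these patterns our estimator has error $O(\Delta^{-1/2}\log^3n)$.

The patterns also admit two rank-one tensors that differ by a constant at one position and by $O(n^{-1/13})$ at every observed position. Thus mean-square stability does not imply entrywise stability, and bounding second-order errors by their size loses a power of $n$. We will instead make these errors exactly centered.

## 4 Methodology: Inference by Random-Phase Debiasing

From now on, algorithms and proofs use units in which $\lambda=1$. The algorithms take $\mathbf r,\lambda,\mu,\gamma$ as inputs.

### 4.1 Random phases

Let $w_e=2\exp(\mathrm i\varphi_e)$, where the $\varphi_e$ are independent of each other and of the data, with density $(1+\cos\varphi)/(2\pi)$ on $[-\pi,\pi]$. Write $W=\operatorname{diag}(w_e)$. Then $\mathbb Ew_e=1$ and $\mathbb Ew_e^k=0$ for all $k\ge2$. Hence
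$$\mathbb E\big[w_e^{\,k}(w_e\xi_e)^l\big]=0\qquad(k\ge0,\ l\ge1). \tag{2}$$
For $l=1$ this uses $\mathbb E\xi_e=0$, and for $l\ge2$ it uses the phases.

Call a polynomial in the variables $(w_e,w_e\xi_e)_e$ *null* if it has deterministic coefficients and vanishes at $\xi=0$. By (2), every null polynomial has mean zero, whatever the noise distribution. Every term in the expansion of a $W$-weighted estimating equation's root around the truth is null.

### 4.2 Inference with independent initialization

Fix $E\subseteq[n]$ and working weights $a_e\in[\kappa^{-2},\kappa^2]$. The default is $a_e=1$.

**Algorithm 1 (Random-phase debiasing).** The input is $(Y_e)_{e\in E}$ and a real rank-$\mathbf r$ tensor $T_{\rm init}$.

1. Write $T_{\rm init}=f(\theta_0)$ in its own chart. Put $J_0=J(\theta_0)$ and $A=\operatorname{diag}(a)J_0$. Let $\mathcal K$ be the set of $\theta\in\Theta$ for which the real and imaginary parts of $\theta-\theta_0$ are entrywise at most $\ell^{-5}$ in absolute value.
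2. For $t=1,\dots,\lceil L\rceil$, draw new phases and set $\Psi(\theta)=A^*W(Y-f(\theta))$. Let $\tilde\theta_t$ be the limit of the projected iteration $\theta\leftarrow\Pi_{\mathcal K}(\theta+\ell^{-3}\Psi(\theta))$.
3. Return $\hat T$, the average of the tensors $\operatorname{Re}f(\tilde\theta_t)$.

For a linear form, let $\Phi(\theta)=\langle f(\theta),I\rangle$. Find the real $z\in\mathcal H$ that solves
$$\sum_{e\in E}a_e(J_0z)_e(J_0h)_e=\operatorname{Re}D\Phi(\tilde\theta_1)[h]\quad\text{for all real }h\in\mathcal H .$$
Set
$$\hat c_e=a_e(J_0z)_e,\qquad \hat s^2=\sum_{e\in E}\hat c_e^2(Y_e-\hat T_e)^2 .$$

The population counterpart is as follows. Let $H^I\in\mathbb T$ solve $\sum_{E}a_eH^I_eH_e=\langle H,I\rangle$ for all $H\in\mathbb T$. Put $c_e^\circ=a_eH_e^I$ and $s^2=\sum_E(c_e^\circ)^2\sigma_e^2$. Cauchy–Schwarz gives $s\ge s_*$.

**Theorem 3 (Inference with independent initialization).** Suppose Assumption 1 and (1) hold. Let $E$, $a$ and $T_{\rm init}$ be fixed, or computed from data outside $E$, with
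$$\frac1n\sum_{e\in E}H_e^2\ge\frac{\gamma^2}2\|H\|_\pi^2\quad(H\in\mathbb T),\qquad \|T_{\rm init}-T\|_\infty\le\lambda\ell^{-6}.$$

(i) With probability $1-O(n^{-5})$, each iteration in step 2 is a contraction with factor $1-c\ell^{-5}$, and
$$\|\hat T-T\|_\infty\le C\ell^3\sigma/\sqrt\Delta .$$

(ii) If Assumption 3 holds, then
$$\langle\hat T-T,I\rangle=\sum_{e\in E}c_e^\circ\xi_e+o_{\mathbb P}(s),\qquad \frac{\hat s}s\xrightarrow{\ \mathbb P\ }1,\qquad \frac{\langle\hat T-T,I\rangle}{\hat s}\xrightarrow{\ d\ }\mathcal N(0,1).$$

Each projection is a convex quadratic program, so the method runs in polynomial time to any polynomially small tolerance. The initializer need not be accurate at the noise level.

## 5 Inference without an Initial Estimate

### 5.1 Initialization without computational constraints

Constrained least squares is accurate in mean square, but it may get a subset of factor rows wrong. The next algorithm halves the distance to an entrywise neighborhood of the truth at each round. Put $\epsilon=\ell^{-7}$, $M=4\mu\sqrt{r^*}$, $q=L^{-2}$ and $N=\lceil\log_2(n/\epsilon)\rceil$.

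**Algorithm 2 (Initialization from stability).**

1. Assign each observation independently to one of the folds $E_0,\dots,E_N$, with probability $q$ each, or otherwise to $E$.
2. Let $T_0$ minimize $\sum_{e\in E_0}(Y_e-T'_e)^2$ over $T'\in\mathbb M$. In the chart of $T_0$, define
$$\mathcal K_0=\{\theta\in\Theta:\ \|\operatorname{Re}\theta\|_\infty\le M,\ \|\operatorname{Im}\theta\|_\infty\le\epsilon,\ \|f(\operatorname{Re}\theta)\|_\infty\le\tfrac32\mu\}.$$
3. Set $\vartheta_0=0$. For $t=1,\dots,N$, put $R=n2^{1-t}$ and draw new phases. Let $\vartheta_t$ be the real part of a minimizer over $\mathcal K_0$ of
$$\mathcal D_t(\theta)=\sup_{\vartheta,z}\frac{\big|\langle W(Y-f(\theta)),\,f(\vartheta+z)-f(\vartheta)\rangle_{E_t}\big|}{\|z\|^2+R^2}.$$
The supremum is over real $\vartheta$ and real $z\in\mathcal H$ with $\|\vartheta-\vartheta_{t-1}\|\le R$, $\|\vartheta\|_\infty\le M$ and $\|z\|_\infty\le2M$.
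4. Return $T_{\rm init}=f(\vartheta_N)$ and $E$.

**Theorem 4 (Stability gives entrywise consistency).** Under Assumptions 1 and 2 and (1), with probability $1-O(n^{-5})$,
$$\|T_{\rm init}-T\|_\infty\le\lambda\ell^{-6}\qquad\text{and}\qquad\sum_{e\in E}H_e^2\ge\Big(1-\frac4L\Big)\sum_{e=1}^nH_e^2\quad\text{for all }H\in\mathbb T .$$

### 5.2 The main theorem

**Theorem 5 (Stability suffices for optimal inference).** Suppose Assumptions 1 and 2 and (1) hold. Run Algorithm 2 and then Algorithm 1. With probability $1-O(n^{-5})$,
$$\|\hat T-T\|_\infty\le C\ell^3\sigma/\sqrt\Delta .$$
For every $I$ satisfying Assumption 3, the interval $\langle\hat T,I\rangle\pm z_{\alpha/2}\hat s$ has coverage tending to $1-\alpha$, and $\hat s=O_{\mathbb P}(s_*(I))$. If moreover $\max_ea_e\sigma_e^2/\min_ea_e\sigma_e^2\to1$, then
$$\hat s/s_*(I)\xrightarrow{\ \mathbb P\ }1 .$$

With equal variances, the default weights therefore attain the bound of Theorem 1, including its constant. Sample splitting costs nothing asymptotically.

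**Remark 1.** Consider binary, Poisson or exponential observations whose means stay in a fixed compact subset of the open parameter range. Taking $a_e$ to be the inverse variance evaluated at $T_{\rm init}$ attains $s_*$, and $s_*^2$ is the inverse Fisher information in these models too.

## 6 Examples of Stable Patterns

Let $S_j\subseteq[d_j]$ with $|S_j|\ge d_j/\beta$, for a constant $\beta$. The *cross* $\mathcal C$ consists of the positions with $i_j\in S_j$ for all but at most one $j$. Taking $S_j=[d_j]$ gives the whole array.

**Proposition 1.** Suppose $\|T\|_\infty\le\mu\lambda$. In (a) and (b), suppose the subtensor on $S_1\times\cdots\times S_m$ satisfies Assumption 1 for uniform marginals. In each case below, Assumption 1 holds with $(c\lambda,\mu/c)$ and Assumption 2 holds with constant $\gamma$. Constants may also depend on $\beta$ or $\alpha_0$.

(a) *Block missingness.* The pattern is any set of distinct positions containing $\mathcal C$.

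(b) *Unknown propensities.* The positions are $n\ge\bar dL^6$ independent draws from a law $P$ with $P\le\beta/d^*$ everywhere and $P\ge1/(\beta d^*)$ on $\mathcal C$. The conclusion then holds with probability tending to one.

(c) *Expanders.* Here $m=2$ and Assumption 1 holds. In each row, the average of $\bar U_2(i_2)^\top\bar U_2(i_2)$ over its observations is $\succeq\alpha_0\mathrm{Id}$, and likewise for columns with $\bar U_1$. The second singular value of the degree-normalized biadjacency matrix is below a sufficiently small constant.

In (b), the law $P$ may depend on $T$ and may vanish outside the cross. It need not be estimable.

## 7 More Discussions

Stability and sufficient slice counts are enough for efficient inference. On any pattern with tangent stability, the computational difficulty lies entirely in finding a crude initializer.

Algorithm 2 is not a polynomial-time method, and completion on worst-case patterns is computationally hard (Hardt et al., 2014). Unlike Ma and Xia (2024), we do not track growing ranks or condition numbers, and our logarithmic factors are larger. Exact low rank also matters: the example behind Theorem 2 shows that a stable pattern can greatly amplify entrywise misspecification.

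Natural next questions are the optimal dependence on $\gamma$, and which stable patterns admit fast initialization.

## References

- Agarwal, A., Dahleh, M., Shah, D., Shen, D. (2026). Synthetic nearest neighbors. arXiv:2609.13586.
- Bhojanapalli, S., Jain, P. (2014). Universal matrix completion. *ICML*.
- Bonhomme, S., Jochmans, K., Weidner, M. (2024). A Neyman-orthogonalization approach to the incidental parameter problem. arXiv:2412.10304.
- Bordino, A., Berrett, T., Klopp, O. (2026). Estimation of linear functionals in multilayer panels under staggered adoption. arXiv:2607.06330.
- Boucheron, S., Bousquet, O., Lugosi, G., Massart, P. (2005). Moment inequalities for functions of independent random variables. *Ann. Probab.* 33.
- Cai, C., Poor, H. V., Chen, Y. (2020). Uncertainty quantification for nonconvex tensor completion. arXiv:2006.08580.
- Chen, Y., Fan, J., Ma, C., Yan, Y. (2019). Inference and uncertainty quantification for noisy matrix completion. *PNAS* 116.
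- Chen, Y., Xi, X., Yu, C. L. (2024). Entry-specific matrix estimation under arbitrary sampling patterns through the lens of network flows. arXiv:2409.03980.
- Choi, J., Kwon, H., Liao, Y. (2023). Inference for low-rank completion without sample splitting. arXiv:2307.16370.
- Foucart, S., Needell, D., Pathak, R., Plan, Y., Wootters, M. (2019). Weighted matrix completion from non-random, non-uniform sampling patterns. arXiv:1910.13986.
- Friedman, J., Kahn, J., Szemerédi, E. (1989). On the second eigenvalue of random regular graphs. *STOC*.
- Gill, R., Levit, B. (1995). Applications of the van Trees inequality. *Bernoulli* 1.
- Hardt, M., Meka, R., Raghavendra, P., Weitz, B. (2014). Computational limits for matrix completion. *COLT*.
- Harris, K. D., Zhu, Y. (2021). Deterministic tensor completion with hypergraph expanders. arXiv:1910.10692.
- Huang, C., Gu, Y. (2026). From good starts to optimal inference. arXiv:2609.11740.
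- Jochmans, K., Weidner, M. (2019). Fixed-effect regressions on network data. *Econometrica* 87.
- Keshavan, R., Montanari, A., Oh, S. (2010). Matrix completion from a few entries. *IEEE Trans. Inf. Theory* 56.
- Li, J., Simchi-Levi, D., Sun, W. W. (2026). LLM evaluation as tensor completion. arXiv:2604.05460.
- Ma, W., Xia, D. (2024). Statistical inference in tensor completion: optimal uncertainty quantification and statistical-to-computational gaps. arXiv:2410.11225.
- Novick, S., Stefanski, L. (2002). Corrected score estimation via complex variable simulation extrapolation. *JASA* 97.
- Robins, J., Li, L., Tchetgen, E., van der Vaart, A. (2008). Higher order influence functions and minimax estimation of nonlinear functionals. *IMS Collections* 2.
- Stefanski, L. (1989). Unbiased estimation of a nonlinear function of a normal mean. *Comm. Statist. Theory Methods* 18.
- Xia, D., Yuan, M. (2021). Statistical inferences of linear forms for noisy matrix completion. *JRSS B* 83.
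- Xu, K., Chen, E., Han, Y. (2025). Statistical inference for low-rank tensor models. arXiv:2501.16223.
- Yatracos, Y. (1985). Rates of convergence of minimum distance estimators and Kolmogorov's entropy. *Ann. Statist.* 13.
- Zhang, A. (2019). Cross: efficient low-rank tensor completion. *Ann. Statist.* 47.

---

# Supplement

## A Preliminaries for the Proofs

Throughout, $\lambda=1$, $n$ is large and $\nu=\sqrt{n/\Delta}$. "Bounded" means entrywise at most $C$. "With high probability" means with probability $1-O(n^{-9})$. Condition (1) gives $\ell^{24}\le n$ and
$$(1+\sigma)/\sqrt{q\Delta}\le\ell^{-11}\qquad(q\ge L^{-2}). \tag{3}$$

A *slot* is a map $\mathsf s$ sending $e$ either to a fixed core coordinate, or to the entry in row $i_j(e)$ and a fixed column of $U_j$. Each $f_e(\theta)$ is a sum of $r^*$ products of $m+1$ slot values.

Call $E$ *regular* if each slice contains at most $2qn_j(i)$ of its observations. Then
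$$\sum_{e\in E}|x_{\mathsf s(e)}|^2\le2q\Delta\|x\|^2 . \tag{4}$$
Consequently, for bounded complex $\theta,\theta'$,
$$\|J(\theta)h\|_E\le C\|h\|,\qquad\|(J(\theta)-J(\theta'))h\|_E\le C\|\theta-\theta'\|_\infty\|h\| . \tag{5}$$
We also use (5) after integrating along segments. In the same way, $\|f(\theta)-f(\theta')\|_\pi\le C\|\theta-\theta'\|/\nu$ and $\|f(\theta)-f(\theta')\|_\infty\le C\|\theta-\theta'\|_\infty$.

### A.1 Charts

**Lemma 1.** Let Assumption 1 hold. Let $T_0$ have multilinear rank at most $\mathbf r$, with $\|T_0-T\|_\pi\le1/6$. In the chart of $T_0$:

(a) Each $T'\in\mathbb M$ with $\|T'-T\|_\pi\le1/6$ equals $f(\theta')$ for a unique real $\theta'\in\Theta$, and $\|\theta'\|_\infty\le M$. The point $\theta^*$ representing $T$ has $\|\theta^*\|_\infty\le M/2$.

(b) Each bounded real $\theta'\in\Theta$ satisfies
$$\|\theta'-\theta^*\|\le C\nu\|f(\theta')-T\|_\pi,\qquad\|\theta'-\theta^*\|_\infty\le C\|f(\theta')-T\|_\infty .$$

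(c) Each $T'\in\mathbb M$ equals $f(\theta')$ for a bounded real $\theta'$, not necessarily in $\Theta$, with $\|\theta'-\theta^*\|\le C\nu\|T'-T\|_\pi$.

*Proof.* For a tensor $X$, put
$$X^{(0)}=X\times_{k=1}^mB_k^\dagger,\qquad X^{(j)}=\mathcal M_j(X\times_{k\ne j}B_k^\dagger).$$
These maps increase neither the weighted norm nor the entrywise norm.

By Weyl's inequality, the unfoldings of $T_0$, and hence of $T_0^{(0)}$, have $r_j$-th singular value at least $5/6$. For $T'$ as in (a), those of $G':=T'^{(0)}$ therefore have $r_j$-th singular value at least $1/2$.

If $V_j$ are Tucker factors of $T'$, it follows that $B_j^\dagger V_j$ is invertible. Then $U_j'=V_j(B_j^\dagger V_j)^{-1}$ and $G'$ represent $T'$ in $\Theta$.

Every $\theta'\in\Theta$ satisfies $f(\theta')^{(0)}=G'$ and $f(\theta')^{(j)}=U_j'\mathcal M_j(G')$. Thus $U'_j=T'^{(j)}\mathcal M_j(G')^+$, which gives uniqueness and the bounds in (a).

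With $X=f(\theta')-T$, the same identities give
$$G'-G^*=X^{(0)},\qquad (U_j'-U_j^*)\mathcal M_j(G^*)=X^{(j)}-U_j'\mathcal M_j(X^{(0)}).$$
This proves (b).

For (c), only the case $\|T'-T\|_\pi>1/6$ remains. In each unfolding of $T'$, choose a row basis of maximal volume. By Cramer's rule, all rows are combinations of these with coefficients in $[-1,1]$. So $T'$ has factors bounded by one and a core that is a subtensor, padded with zeros if necessary. Finally, bounded vectors have norm at most $C\nu$. ∎

Thus $f$ parametrizes the manifold near $T$, and $\mathbb T$ is the image of the real vectors of $\mathcal H$ under $Df(\theta^*)$. Write $J=J(\theta^*)$. If $(qn)^{-1}\sum_EH_e^2\ge\gamma^2\|H\|_\pi^2/2$ on $\mathbb T$, then (b) gives
$$\|Jh\|_E\ge c\gamma\|h\|\qquad(h\in\mathcal H). \tag{6}$$

### A.2 A uniform bound on arbitrary patterns

**Lemma 2.** Let $E$ be regular, let $\zeta_e$ be independent centered complex variables, and fix $k\ge2$ slots. Let $Z$ be the least number such that
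$$\Big|\frac1{q\Delta}\sum_{e\in E}\zeta_e\prod_{l=1}^kx^l_{\mathsf s_l(e)}\Big|\le Z\max_l\|x^l\|^2\max_l\|x^l\|_\infty^{k-2}$$
for all complex $x^1,\dots,x^k$. For $p\ge L$,
$$\|Z\|_{L^p}\le C_kL^2\sqrt p\;\big\|\max_e|\zeta_e|\big\|_{L^p}\big/\sqrt{q\Delta}.$$

*Proof.* We may assume everything is real. Since $Z$ is a seminorm of $\zeta$, symmetrization lets us insert Rademacher signs. Condition on $\zeta$ and put $\bar\zeta=\max_e|\zeta_e|$.

First take vectors $y^l$ with entries in $\{0,\pm1\}$. By (4), the signed sum has variance at most $2\bar\zeta^2q\Delta\min_l\|y^l\|^2$. There are at most $(Cn)^{ku}$ tuples whose largest support has size $u$, and $u\le\max_l\|y^l\|^2$.

Hoeffding's inequality and a union bound show that, with probability $1-2e^{-t}$, all these sums are at most
$$C_k\bar\zeta\sqrt{q\Delta(L+t)}\,\min_l\|y^l\|\max_l\|y^l\|\le C_k\bar\zeta\sqrt{q\Delta(L+t)}\sum_{l<l'}\|y^l\|\|y^{l'}\| .$$

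For general vectors, scale so that $\max_l\|x^l\|_\infty=1$. Then $S:=\max_l\|x^l\|\ge1$. Expand each vector in binary digits as $x=\sum_{i\ge1}2^{-i}y_i$. We have $2^{-i}\|y_i\|\le S$ and $\|y_i\|\le C\sqrt n$, so $\sum_i2^{-i}\|y_i\|\le CLS$. Multilinearity now gives
$$Z\le C_k\bar\zeta L^2\sqrt{(L+t)/(q\Delta)}.$$
Integrating the tail proves the lemma. ∎

Call $Q=(Q_e)$ *quadratic* in vectors $x^l$ if each $Q_e$ is a sum of boundedly many monomials, each consisting of a bounded deterministic coefficient times between $2$ and $C$ slot values. The slots do not depend on $e$.

Absorb the coefficients into $\zeta_e$, and apply Lemma 2 and Markov's inequality with $p=10L$. By (3), with high probability and for all bounded $x^l$,
$$|\langle w-1,Q\rangle_E|+|\langle W\xi,Q\rangle_E|+|\langle\xi,Q\rangle_E|\le C\ell^{-7}\max_l\|x^l\|^2 . \tag{7}$$
Also, (4) gives $(q\Delta)^{-1}\sum_E|Q_e|\le C\max_l\|x^l\|^2$ deterministically.

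**Lemma 3.** Let Assumption 1 hold, and let $\zeta_e$ be independent and centered with $|\zeta_e|\le1$. For $p\ge L$,
$$\Big\|\sup_{T'\in\mathbb M\setminus\{T\}}\frac{|n^{-1}\sum_{e=1}^n\zeta_e(T'-T)_e^2|}{\|T'-T\|_\pi^2}\Big\|_{L^p}\le CL^2\sqrt{p/\Delta}.$$

*Proof.* Write $T'=f(\theta^*+h)$ using Lemma 1(c) with $T_0=T$. Then $(T'-T)^2$ is quadratic in $h$, and $\|h\|^2\le C\nu^2\|T'-T\|_\pi^2$. Apply Lemma 2 with $E=[n]$. ∎

### A.3 A root near the truth

The next lemma is the core of the argument. It uses no entrywise bound on the inverse information operator. Write $|\Lambda|$ for the Hilbert–Schmidt norm of a multilinear form $\Lambda$ on $(\mathcal H,\|\cdot\|)$.

**Lemma 4.** Assume (1). Let $E$ be regular with $L^{-2}\le q\le1$, and let (6) hold. Let $\theta^\circ$ be deterministic and real, with $\|\theta^\circ-\theta^*\|_\infty\le\ell^{-5}$. Put
$$A=\operatorname{diag}(a)J(\theta^\circ),\quad\Gamma=A^*J,\quad\Psi(\theta)=A^*W(Y-f(\theta)),\quad b=\frac{\ell^3\sigma}{\sqrt{q\Delta}},\quad h_1=\Gamma^{-1}A^*W\xi .$$
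There is a random $g\in\mathcal H$ with the following properties.

(a) With high probability,
$$\|g\|_\infty\le Cb,\qquad\|\Psi(\theta^*+g)\|\le bn^{-m-7},\qquad\|A^*(W-\mathrm{Id})J\|\le C\ell^{-8}.$$

(b) Every deterministic $k$-linear form $\Lambda$ with $1\le k\le m+1$ satisfies $\|\Lambda(g,\dots,g)\|_{L^2}\le C|\Lambda|b^k$. For $k=1$, also $\|\Lambda(g-h_1)\|_{L^2}\le C|\Lambda|b\ell^{-5}$.

*Proof.* By (5) and (6),
$$\operatorname{Re}\langle\Gamma h,\bar h\rangle\ge c\gamma^2\|h\|^2, \tag{8}$$
so $\|\Gamma^{-1}\|\le C\gamma^{-2}$. By (3), $b\le\ell^{-8}$.

**Step 1: the expansion.** On $E$, write
$$f(\theta^*+h)=f(\theta^*)+Jh+\sum_{l=2}^{m+1}N_l(h,\dots,h),$$
with $N_l$ symmetric and $l$-linear. Let $K=\lceil L\rceil$. For $2\le k\le K$, define
$$h_k=-\Gamma^{-1}A^*\Big\{(W-\mathrm{Id})Jh_{k-1}+W\sum_{l=2}^{m+1}\ \sum_{k_1+\cdots+k_l=k}N_l(h_{k_1},\dots,h_{k_l})\Big\},$$
where all $k_i\ge1$. Put $g=\sum_{k\le K}h_k$.

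By induction, each coordinate of $h_k$ is a null polynomial. Hence **each $h_k$ has mean zero**, as does every product of coordinates of $g$. Summing the recursion gives
$$\Psi(\theta^*+g)=-A^*(W-\mathrm{Id})Jh_K-A^*W\sum_l\ \sum_{k_i\le K,\ \sum_ik_i>K}N_l(h_{k_1},\dots,h_{k_l}). \tag{9}$$

**Step 2: an influence seminorm.** Let $D_eX$ be the change in $X$ when $(w_e,\xi_e)$ is replaced by an independent copy $(w'_e,\xi'_e)$. Define
$$[X]=\sup_{|u|_2\le1}\Big\|\sum_eu_eD_eX\Big\|,\qquad\mathsf N(X)=\|X\|_\infty+[X].$$
For vectors indexed by $E$, the seminorm uses $\|\cdot\|_E$. Deterministic linear maps increase $[\cdot]$ by at most their operator norm. For a parameter vector and any coordinate $v$, we have $\sum_e|D_eX_v|^2\le[X]^2$.

Theorem 2 of Boucheron et al. (2005), with Jensen's inequality, states the following. For a function $F$ of independent variables and $p\ge2$,
$$\|F-\mathbb EF\|_{L^p}\le C\sqrt p\,\Big\|\Big(\sum_e|D_eF|^2\Big)^{1/2}\Big\|_{L^p}. \tag{10}$$
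There are at most $Cn$ coordinates. Hence every *centered* parameter vector satisfies
$$\|\mathsf N(X)\|_{L^p}\le C\sqrt p\,\|[X]\|_{L^p}\qquad(p\ge L). \tag{11}$$

We claim the following three bounds:
$$[W\xi]\le\max_e|w_e'\xi_e'-w_e\xi_e|/\sqrt{q\Delta}, \tag{12}$$
$$[A^*(W-\mathrm{Id})JX]\le\big(\|A^*(W-\mathrm{Id})J\|+C/\sqrt{q\Delta}\big)\mathsf N(X), \tag{13}$$
$$[WN_l(X^1,\dots,X^l)]\le C\prod_i\mathsf N(X^i). \tag{14}$$

Bound (12) holds because $D_e(W\xi)$ is supported on $e$. For any vector $x$ indexed by $E$,
$$D_e(Wx)=WD_ex+(w_e'-w_e)(x+D_ex)_e\mathbf 1_e .$$
The last term contributes at most $4\max_e|(x+D_ex)_e|/\sqrt{q\Delta}$ to the seminorm. This proves (13). It also reduces (14) to bounding $[x]$ for a single monomial $x_{e'}=\prod_iX^i_{\mathsf s_i(e')}$.

For such a monomial, $D_ex$ is a sum over nonempty sets $S$ of terms in which the factors indexed by $S$ are differenced. The other factors are bounded by their entrywise norms. If $S$ is a singleton, (4) gives the required bound.

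If $|S|\ge2$ and, say, $1\in S$, Cauchy–Schwarz gives, for each $e'$,
$$\Big|\sum_eu_e\prod_{i\in S}D_eX^i_{\mathsf s_i(e')}\Big|^2\le\Big(\sum_e|u_e|^2\big|D_eX^1_{\mathsf s_1(e')}\big|^2\Big)\prod_{i\in S\setminus\{1\}}[X^i]^2 .$$
Sum over $e'$, using (4) and $\|D_eX^1\|\le[X^1]$. This proves (14).

**Step 3: the recursion.** Let $p=10K$, $P=(m+1)Kp$ and $\alpha_k=\|\mathsf N(h_k)\|_{L^{P/k}}$. Since $P\le CL^2$ and $\|\max_e|\xi_e|\|_{L^P}\le C\sigma P$, bounds (11) and (12) give $\alpha_1\le C_0b$.

Lemma 2 with $k=2$ gives
$$\big\|\,\|A^*(W-\mathrm{Id})J\|\,\big\|_{L^P}\le CL^3/\sqrt{q\Delta}\le C\ell^{-8}.$$
By (11), (13), (14) and Hölder's inequality,
$$\alpha_k\le C\ell^2\Big\{\ell^{-8}\alpha_{k-1}+\sum_{l=2}^{m+1}\ \sum_{k_1+\cdots+k_l=k}\prod_i\alpha_{k_i}\Big\}.$$

Put $\tau=\ell^{-5}$. We show by induction that
$$\alpha_k\le C_0b\,\tau^{k-1}k^{-2}. \tag{15}$$
Indeed, $\sum_{k_1+\cdots+k_l=k}\prod_ik_i^{-2}\le C^lk^{-2}$ and $b/\tau\le\ell^{-3}$. The recursion therefore bounds $\alpha_k$ by $C/\ell$ times the right side of (15).

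It follows that $\mathsf N(g)$ and $\mathsf N(g-h_1)$ have $L^{(m+1)p}$ norms at most $Cb$ and $Cb\tau$, respectively.

Since $\|x\|_E\le C\sqrt n\|x\|_\infty$, equations (9) and (15) bound the $L^p$ norm of $\|\Psi(\theta^*+g)\|$ by $C\sqrt n\,b\tau^{K-1}$. The factor $\tau^{K-1}$ is smaller than every fixed power of $1/n$. Markov's inequality proves (a).

**Step 4: multilinear forms.** We may take $\Lambda$ symmetric. We prove the first claim of (b) by induction on $k$, in the stronger norm $L^{2(m+1)/k}$.

The variable $F=\Lambda(g,\dots,g)$ is centered. Its difference $D_eF$ is a sum, over $1\le l\le k$, of binomial multiples of $\Lambda_l(D_eg,\dots,D_eg)$. Here $\Lambda_l$ is the $l$-linear form obtained by inserting $g$ in $k-l$ arguments. Moreover,
$$\sum_e|\Lambda_l(D_eg,\dots,D_eg)|^2\le\sum_{e_1,\dots,e_l}|\Lambda_l(D_{e_1}g,\dots,D_{e_l}g)|^2\le|\Lambda_l|^2[g]^{2l}.$$
For $l<k$, apply the induction hypothesis to each coefficient of $\Lambda_l$ and use Minkowski's inequality. This bounds the $L^{2(m+1)/(k-l)}$ norm of $|\Lambda_l|$ by $C|\Lambda|b^{k-l}$. For $l=k$, $\Lambda_l=\Lambda$.

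Hölder's inequality and (10) complete the induction. The claim about $g-h_1$ follows directly from (10). ∎

### A.4 Expansion of the target

Write $\Phi(\theta^*+h)=\Phi(\theta^*)+\sum_{k=1}^{m+1}\Phi_k(h,\dots,h)$, with $\Phi_k$ symmetric and $\Phi_1(h)=\langle\phi,h\rangle$ for some $\phi\in\mathcal H$. For $b=\ell^3\sigma/\sqrt\Delta$,
$$\sum_{k\ge2}|\Phi_k|b^k\le Cs_2(I). \tag{16}$$

To see this, note that $G^*$ is bounded and that $U_j^*$ equals $\bar U_j$ times a bounded matrix. The term that perturbs the factors in $S$ therefore has norm at most $C\Delta^{|S|/2}\|I\|_S$. Perturbing the core as well multiplies this bound by $\sqrt{\Delta/n}$.

For $j\notin S$, Cauchy–Schwarz gives $\|I\|_S\le C\sqrt n\|I\|_{S\cup\{j\}}$. For $S=[m]$, use $b\sqrt{\Delta/n}\le1$. These bounds give (16).

## B Proofs of Main Results

### B.1 Proof of Theorem 3

Condition on $E$, $a$ and $T_{\rm init}$. Lemma 1 gives $\|\theta_0-\theta^*\|_\infty\le C\ell^{-6}$. So Lemma 4 applies with $\theta^\circ=\theta_0$ and $q=1$. Work on the event of Lemma 4(a) for all $\lceil L\rceil$ draws of the phases.

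**Convergence.** By (5) and (8), for $\theta,\theta'\in\mathcal K$ and $h=\theta-\theta'$,
$$\operatorname{Re}\langle\Psi(\theta')-\Psi(\theta),\bar h\rangle\ge c\gamma^2\|h\|^2,\qquad\|\Psi(\theta')-\Psi(\theta)\|\le C\|h\| .$$
The projected iteration is therefore a contraction with the stated factor. Its fixed point $\tilde\theta$ satisfies $\operatorname{Re}\langle\Psi(\tilde\theta),\overline{\theta-\tilde\theta}\rangle\le0$ for all $\theta\in\mathcal K$.

Taking $\theta=\theta^*+g\in\mathcal K$ gives
$$\|\tilde\theta-\theta^*-g\|\le C\gamma^{-2}\|\Psi(\theta^*+g)\|\le bn^{-m-6}. \tag{17}$$
Together with $\|g\|_\infty\le Cb$, this proves (i).

**The linear term.** We have $\Phi_1(h_1)=\sum_Ec_ew_e\xi_e$. Writing $a$ for $\operatorname{diag}(a)$,
$$c=\frac{aJ_0(J^*aJ_0)^{-1}\phi}\Delta,\qquad c^\circ=\frac{aJ(J^*aJ)^{-1}\phi}\Delta,\qquad\hat c=\frac{aJ_0(J_0^*aJ_0)^{-1}\hat\phi}\Delta,$$
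where $\hat\phi$ represents $\operatorname{Re}D\Phi(\tilde\theta_1)$.

Put $z^\circ=(J^*aJ)^{-1}\phi$. Then $\|\phi\|\le C\|Jz^\circ\|_E$, $\|Jz^\circ\|_E\ge c\gamma\|z^\circ\|$ and $\|Jz^\circ\|_\infty\le C\|z^\circ\|$. Hence
$$s\asymp\sigma|c^\circ|_2\ge\frac{\sigma\|\phi\|}{C\sqrt\Delta},\qquad\frac{\|c^\circ\|_\infty}{|c^\circ|_2}\le\frac C{\gamma\sqrt\Delta}\to0 . \tag{18}$$
Since $\|J_0-J\|\le C\ell^{-6}$, the resolvent identity gives
$$|c-c^\circ|_2\le C\ell^{-2}|c^\circ|_2,\qquad|\hat c-c^\circ|_2\le C\ell^{-2}|c^\circ|_2+\frac{C\|\hat\phi-\phi\|}{\gamma^2\sqrt\Delta}. \tag{19}$$

**The remainder.** By Lemma 4(b), (16) and (18),
$$\Big\|\Phi(\theta^*+g)-\Phi(\theta^*)-\sum_Ec_ew_e\xi_e\Big\|_{L^2}\le C\big(\|\phi\|b\ell^{-5}+s_2\big)\le C\big(\ell^{-2}s+s_2\big)=o(s).$$
By (17) and $\|g\|\le C\sqrt n\,b$, replacing $\theta^*+g$ by $\tilde\theta$ changes $\Phi$ by at most $n^{-1}(\|\phi\|b+s_2)=o(s)$.

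Now take real parts and average over the draws. The leading term becomes $\sum_Ec_eu_e\xi_e$, where the $u_e$ are independent of the noise, with mean one and variance $O(1/L)$. By (19), it differs from $\sum_Ec_e^\circ\xi_e$ by $o(s)$ in $L^2$. This proves the expansion in (ii). Lyapunov's theorem and (18) give asymptotic normality.

**Variance estimation.** Apply Lemma 4(b) to each coordinate of $\Phi_k(\cdot,g,\dots,g)$. With (16) and (17), this gives $\|\hat\phi-\phi\|=O_{\mathbb P}(s_2/b)$. Hence (19) yields $L\sigma|\hat c-c^\circ|_2=o_{\mathbb P}(s)$.

Also, $\max_e|\xi_e|=O_{\mathbb P}(L\sigma)$, and $\|\hat T-T\|_\infty=o_{\mathbb P}(\sigma)$ by (i). The triangle inequality gives
$$\Big|\hat s-\Big(\sum_E(c_e^\circ\xi_e)^2\Big)^{1/2}\Big|=o_{\mathbb P}(s).$$
Finally, $\sum_E(c_e^\circ\xi_e)^2/s^2\to1$ in probability, by Chebyshev's inequality and (18). ∎

### B.2 Proof of Theorem 4

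**The folds.** Note that $N\le2L$. By Chernoff's bound, all folds $E_t$ are regular with high probability. Apply Lemma 3 with $\zeta_e=\mathbf 1\{e\in E_t\}-q$. With high probability,
$$\frac1{qn}\sum_{e\in E_t}(T'-T)_e^2\ge\big(\gamma^2-C\ell^{-7}\big)\|T'-T\|_\pi^2\ge\frac{\gamma^2}2\|T'-T\|_\pi^2\qquad(T'\in\mathbb M). \tag{20}$$

Next, apply Lemma 3 to the centered indicator of $e\notin E$. The probability of this event is at most $3/L$. Letting $T'\to T$ and using tangent stability proves the second assertion of the theorem. We now condition on folds with these properties.

**Least squares.** By optimality,
$$\sum_{E_0}(T_0-T)_e^2\le2\sum_{E_0}\xi_e(T_0-T)_e .$$
By Lemma 1(c), both tensors have the form $f(\theta)$ with $\theta$ bounded, so $\|\theta\|\le C\nu$. The vector $f(\theta)$ is quadratic in $\theta$. Thus (7) and (20) give $\gamma^2\|T_0-T\|_\pi^2\le C\ell^{-7}$, and Lemma 1 applies to the chart of $T_0$.

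Let $\mathcal B$ be the set of real $\theta$, not necessarily in $\Theta$, with $\|\theta-\theta^*\|_\infty\le\epsilon$. We show by induction that
$$\operatorname{dist}(\vartheta_t,\mathcal B)\le n2^{-t}, \tag{21}$$
with distance measured in $\|\cdot\|$. This holds for $t=0$ because $\|\theta^*\|\le C\sqrt n$.

Fix $t\ge1$ and condition on all earlier folds and phases. Let $\theta^\circ\in\mathcal B$ be nearest to $\vartheta_{t-1}$. It is deterministic under this conditioning, and $\|\theta^\circ-\vartheta_{t-1}\|\le R$. Also $R\ge\epsilon\ge1/n$.

**A candidate with small discrepancy.** Apply Lemma 4 on $E_t$ with this $\theta^\circ$ and $a\equiv1$. Put $\theta^\sharp=\theta^*+g$. With high probability $\|g\|_\infty\le C\ell^{-8}\le\epsilon$, so $\theta^\sharp\in\mathcal K_0$.

Each admissible $\vartheta$ equals $\theta^\circ+\delta$ with $\delta$ bounded and $\|\delta\|\le2R$. Then
$$f(\vartheta+z)-f(\vartheta)=Az+Q(\delta,z),$$
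where $Q$ is quadratic in $(\delta,z)$. Its coefficients depend only on $\theta^\circ$.

The linear part contributes $|\langle\Psi(\theta^\sharp),z\rangle|\le n^{-7}\|z\|$. For the quadratic part, write $Y-f(\theta^\sharp)=\xi+(T-f(\theta^\sharp))$. The first summand is controlled by (7). The second is entrywise $O(\epsilon)$. Hence
$$\mathcal D_t(\theta^\sharp)\le C\epsilon .$$

**All such candidates are close.** Let $\hat\theta$ be the minimizer, so that $\mathcal D_t(\hat\theta)\le C\epsilon$. Write $h=\hat\theta-\theta^\sharp=x+\mathrm iy$, with $x,y\in\mathcal H$ real. Then $\|x\|_\infty\le2M$ and $\|y\|_\infty\le2\epsilon$.

Put $F(z)=f(\theta^\circ+z)-f(\theta^\circ)$. Move from $\theta^\sharp$ first by $\mathrm iy$ and then by $x$. By (5), the first increment and $\mathrm iF(y)$ both equal $\mathrm iJy+O(\epsilon\|y\|)$. The second increment equals $F(x)+O(\epsilon\|x\|)$. Therefore
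$$\|f(\hat\theta)-f(\theta^\sharp)-F(x)-\mathrm iF(y)\|_{E_t}\le C\epsilon\|h\| . \tag{22}$$

The tensor $f(\theta^*+y)$ lies in $\mathbb M$. So does $f(\theta^*+x)$, because $\theta^*+x=\operatorname{Re}\hat\theta-\operatorname{Re}g$ and $\hat\theta\in\mathcal K_0$. By (20), Lemma 1(b) and (5),
$$\|F(x)\|_{E_t}^2+\|F(y)\|_{E_t}^2\ge c\gamma^2\|h\|^2 .$$
The vector $F(x)^2+F(y)^2$ is quadratic in $(x,y)$. Thus (22) and (7) give
$$\big|\langle W(f(\hat\theta)-f(\theta^\sharp)),\,F(x)-\mathrm iF(y)\rangle_{E_t}\big|\ge\big(c\gamma^2-C\epsilon\big)\|h\|^2 .$$

Both $(\theta^\circ,x)$ and $(\theta^\circ,y)$ are admissible in the definition of $\mathcal D_t$. The left side is therefore at most
$$\big(\mathcal D_t(\hat\theta)+\mathcal D_t(\theta^\sharp)\big)\big(\|h\|^2+2R^2\big)\le C\epsilon\big(\|h\|^2+R^2\big).$$
Since $\epsilon=o(\gamma^2)$, we obtain $\|h\|\le R/2$. As $\operatorname{Re}\theta^\sharp\in\mathcal B$, this proves (21).

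At $t=N$, (21) gives $\|\vartheta_N-\theta^*\|_\infty\le2\epsilon$. Hence $\|T_{\rm init}-T\|_\infty\le C\epsilon\le\ell^{-6}$. A union bound over the folds finishes the proof. ∎

### B.3 Proof of Theorem 5

Theorem 4 verifies the hypotheses of Theorem 3. Given the folds, the initializer is independent of the noise in $E$. It remains to compare $s$ with $s_*$.

The definition of $H^I$ gives
$$\sum_Ea_e(H^I_e)^2=\sup_{0\ne H\in\mathbb T}\frac{\langle H,I\rangle^2}{\sum_Ea_eH_e^2}.$$
Therefore
$$s^2\le\frac{\max_ea_e\sigma_e^2}{\min_ea_e\sigma_e^2}\ \sup_{0\ne H\in\mathbb T}\frac{\langle H,I\rangle^2}{\sum_EH_e^2/\sigma_e^2}.$$
The variances are comparable, so Theorem 4 bounds the last supremum by $(1+C/L)s_*^2$. Since $s\ge s_*$, all assertions follow. ∎

### B.4 Proof of Theorem 1

Use the chart of $T$ and $E=[n]$. Choose a real $h\in\mathcal H$ attaining $s_*$, normalized so that $\sum_e(Jh)_e^2/\sigma_e^2=1$ and $\Phi_1(h)=s_*$. By (6), $\|h\|\le C\sigma/(\gamma\sqrt\Delta)$.

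The curve $T_t=f(\theta^*+th)$, $|t|\le L$, lies in $\mathcal U$. By (5), its Fisher information satisfies
$$\mathcal I(t)^{1/2}\le1+C\sigma^{-1}\sqrt\Delta\,L\|h\|^2=1+o(1).$$
Since $L\|h\|\le b$, bound (16) shows that $\psi(t)=\langle T_t,I\rangle$ has $|\psi'(t)-s_*|\le Cs_2=o(s_*)$.

Take the prior $\varpi(t)=L^{-1}\cos^2(\pi t/2L)$ on $[-L,L]$, whose Fisher information is $\pi^2/L^2$. The van Trees inequality (Gill and Levit, 1995) bounds the Bayes risk below by
$$\frac{(\int\psi'\varpi)^2}{\int\mathcal I\varpi+\pi^2/L^2}\ge(1-o(1))s_*^2 .\qquad∎$$

### B.5 Proof of Theorem 2

**The pattern.** Let $D=2^{11}$. Take a rooted tree of depth $k$ in which each non-leaf vertex has $D$ pairs of children. The vertices are tensor indices. The root belongs to mode 1, and the members of each pair belong to the two modes other than their parent's. Add one anchor index $o_j$ in each mode.

The list $\Omega_0$ consists of three kinds of positions:

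- *Level $j<k$:* four copies of each position formed by a vertex of depth $j$ and one pair of its children.
- *Level $k$:* one copy of each position formed by a leaf and the anchors of the other two modes.
- *Anchor level:* $2^{12k}$ copies of $(o_1,o_2,o_3)$.

Level $j$ has size of order $2^{12j}$. The pattern repeats $\Omega_0$ exactly $2^k$ times, so $\Delta=5\cdot2^k$ and $n\asymp2^{13k}$. Assumption 1 holds with $\lambda=\mu=1$.

**Stability.** Let $T'\in\mathbb M$ and $t=T'(o_1,o_2,o_3)$. If $|t-1|\ge1/2$, the anchor level alone gives Assumption 2 for $T'$.

Otherwise, let $y_v$ be the entry of $T'$ at $v$ and the anchors of the other two modes. Then $T'(u,v,w)=y_uy_vy_w/t^2$ and $|y_v|\le2$. Put $\delta_v=|y_v-1|$. For a position $e$ formed by $v$ and its children $v',v''$,
$$\delta_v\le|T'_e-1|+16(\delta_{v'}+\delta_{v''})+24|t-1| .$$
Average this over the $D$ pairs. The resulting linear map from children to parents has Euclidean operator norm $16\sqrt{2/D}=1/2$. At a leaf, $\delta_v$ is an observed discrepancy. Consequently,
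$$\sum_v\delta_v^2+2^{12k}|t-1|^2\le C\sum_{e\in\Omega_0}(T'_e-1)^2 .$$
Tree vertices have bounded degree in $\Omega_0$. Hence $\|T'-T\|_\pi^2$ is at most $C2^{-12k}$ times the left side. This proves Assumption 2 with constant $\gamma$.

**A linear identity.** Let $\mathcal L\subset\mathbb R^{\Omega_0}$ be the space of restrictions of additive arrays, and let $\Pi$ be the orthogonal projection onto it. An additive array has the form $x_{\rm o}+\sum_vx_v$, where the sum runs over the tree vertices in the position.

Let $\bar x_j$ be the average of $x_v$ at depth $j$. The level averages of the array are $x_{\rm o}+\bar x_j+2\bar x_{j+1}$ for $j<k$, then $x_{\rm o}+\bar x_k$ at level $k$, and $x_{\rm o}$ at the anchor level. By back-substitution, every vector that is constant on levels lies in $\mathcal L$.

Let $c$ be constant on levels, with sum $(-2)^j$ on level $j\le k$ and total sum one. Then $c\in\mathcal L$, $|c|_2\le C$ and $\|c\|_{\ell_1}\le C2^k$. By telescoping, $c^\top u$ is the value of the additive array $u$ at $\omega^*=(\text{root},o_2,o_3)$.

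The choice $x_{\rm o}=0$, $x_v=(-2)^{-\operatorname{depth}(v)}$ vanishes on all levels except level $k$, where it has size $2^{-k}$. Its value at $\omega^*$ is one. Exponentiating it gives the pair of tensors mentioned after Theorem 2.

**Critical points.** Averaging the repetitions leaves data $1+\eta_e$ on $\Omega_0$, with independent $\eta_e\sim\mathcal N(0,\varsigma^2)$ and $\varsigma=2^{-k/2}$. Put $\delta=\varsigma^{0.95}\ge\Delta^{-0.48}$. With probability tending to one, $\|\eta\|_\infty$ and $\|\Pi\eta\|_\infty$ are at most $\delta$.

Suppose a critical point has $\|T'-T\|_\infty\le\delta$, and put $u=\log T'\in\mathcal L$. Stationarity says that the vector
$$e^u(1+\eta-e^u)=\eta-u+Q(u)+O(\delta^3),\qquad Q(u)=u\eta-\tfrac32u^2,$$
is orthogonal to $\mathcal L$. All operations here are entrywise. Applying $\Pi$ and $c^\top$ gives
$$|u-\Pi\eta|_2\le C\delta^22^{6k},\qquad\log T'(\omega^*)=c^\top\eta+c^\top Q(u)+O(2^k\delta^3).$$

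The average of $|u-\Pi\eta|$ on level $j$ is at most $C\min(\delta,\delta^22^{6(k-j)})$. The anchor level satisfies the same bound as level $k$. Since $|Q(u)-Q(\Pi\eta)|\le C\delta|u-\Pi\eta|$,
$$|c^\top(Q(u)-Q(\Pi\eta))|\le C\delta\sum_{j\le k}2^j\min\big(\delta,\delta^22^{6(k-j)}\big)\le C2^k\delta^{13/6}\to0 .$$

The Gaussian quadratic form $c^\top Q(\Pi\eta)$ has mean $-\frac12\varsigma^2\sum_ec_e\Pi_{ee}$ and standard deviation $O(\varsigma^2)$. We bound the diagonal of $\Pi$ level by level:

- Repetition gives $\Pi_{ee}\le1/4$ on levels $j<k$, and $\Pi_{ee}\le2^{-12k}$ on the anchor level.
- On level $k$, $\Pi_{ee}\ge1/2$. Indeed, assigning $+1$ and $-1$ to a pair of sibling leaves gives an element of $\mathcal L$ with just two nonzero entries.

Hence $|\sum_ec_e\Pi_{ee}|\ge2^k/5$ for large $k$. Since also $c^\top\eta=O_{\mathbb P}(\varsigma)$,
$$|\log T'(\omega^*)|\ge\tfrac1{10}-o_{\mathbb P}(1),$$
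where the error bound does not depend on $T'$. This contradicts $\|T'-T\|_\infty\le\delta$. ∎

### B.6 Proof of Proposition 1

**Parts (a) and (b).** Let $\|\cdot\|_{\rm u}$ be the weighted norm for uniform marginals. We first show that
$$\|T'-T\|_{\rm u}\le C\|(T'-T)\mathbf 1_{\mathcal C}\|_{\rm u}\qquad(T'\in\mathbb M). \tag{23}$$
This is immediate if the norm on the right exceeds a small constant.

Otherwise, repeat the proof of Lemma 1 with $B_j$ supported on $S_j$ and spanning the column spaces of the subtensor. The maps $X^{(0)}$ and $X^{(j)}$ then read only entries in $\mathcal C$, and the unfoldings of $T^{(0)}$ have singular values at least $c$. That proof gives bounded coordinates with
$$\|\theta'-\theta^*\|\le C\nu\|(T'-T)\mathbf 1_{\mathcal C}\|_{\rm u},$$
which implies (23).

In (a), $n\asymp d^*$ and the marginals are comparable to uniform. Assumption 1 is inherited from the subtensor, and (23) gives Assumption 2.

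In (b), Chernoff's bound shows that the marginals are comparable to uniform, except with probability $Cn\exp(-cL^6)$. By (23), $\mathbb E_P(T'-T)^2\ge c\|T'-T\|_{\rm u}^2$. Symmetrize, and apply Lemma 3 conditionally on the pattern. On the exceptional event, use the trivial bound $d^*\le n^m$ for the symmetrized ratio. This yields
$$\mathbb E\sup_{T'\in\mathbb M\setminus\{T\}}\frac{\big|n^{-1}\sum_e(T'-T)_e^2-\mathbb E_P(T'-T)^2\big|}{\|T'-T\|_{\rm u}^2}\le CL^{5/2}\sqrt{\bar d/n}+o(1)\to0 .$$
Markov's inequality finishes (b).

**Part (c).** We use the mixing argument familiar from Keshavan et al. (2010) and Bhojanapalli and Jain (2014). Let $\varrho$ be the second singular value. For functions $x,y$ on rows and columns,
$$\Big|\frac1n\sum_ex(i_1(e))\,y(i_2(e))-\mathbb E_{\pi_1}x\;\mathbb E_{\pi_2}y\Big|\le\varrho\|x\|_{\pi_1}\|y\|_{\pi_2}. \tag{24}$$
Put $\delta=\|T'-T\|_\pi$. Bounded factorizations and (24) give $n^{-1}\sum_e(T'-T)_e^2\ge\delta^2-C\varrho$. This handles all $\delta$ above any fixed threshold, provided $\varrho$ is small enough.

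For small $\delta$, Lemma 1 with $T_0=T$ gives
$$T=X\bar U_2^\top,\qquad T'=(X+h)(\bar U_2+h')^\top,$$
where $X=\bar U_1G^*$ and $\bar U_2^\dagger h'=0$. The matrices $h,h'$ are bounded, and $\|h\|_{\pi_1}+\|h'\|_{\pi_2}\asymp\delta$.

The row and column conditions show that the empirical mean squares of $h\bar U_2^\top$ and $Xh'^\top$ sum to at least $c\delta^2$. Their cross term has mean zero under $\pi_1\otimes\pi_2$, so its empirical mean is $O(\varrho\delta^2)$ by (24). Also by (24), the empirical mean square of $hh'^\top$ is at most $C(\delta^4+\varrho\delta^2)$.

Thus $n^{-1}\sum_e(T'-T)_e^2\ge c\delta^2$ when $\delta$ and $\varrho$ are sufficiently small. ∎
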